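\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem*{ThA}{Theorem \ref{th:limit}}
\newtheorem*{ThB}{Theorem \ref{th:nonreal}}
\theoremstyle{definition}
\newtheorem{Q}[Th]{Question}

\title[Limit points and non-real roots of descent polynomials]{The limit points and the non-real roots of descent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite set $I$ of positive integers, the descent polynomial $d(I,n)$ counts the permutations of $n$ elements with descent set $I$. We determine the closure of the set of all roots of all descent polynomials. It is obtained by adding the vertical lines $\Re z=-1,0,1,\dots$, so it is nowhere dense. We also bound the number of non-real roots of every descent polynomial, from above and from below, by a statistic of the run lengths of $I$. It follows that a positive proportion of descent polynomials are real-rooted, and that the average number of non-real roots is bounded. Finally, we answer a question of Bencs about the values at negative integers.
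\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A position $i\in[n-1]$ is a descent of a permutation $\pi$ of $[n]$ if $\pi_i>\pi_{i+1}$. Given a finite $I\subseteq\mathbb Z^+$, put $m=\max(I\cup\{0\})$, and let $d(I,n)$ be the number of permutations of $[n]$ whose descents are exactly the elements of $I$. By a theorem of MacMahon \cite{MacMahon}, for $n>m$ this number is given by a polynomial of degree $m$, the \emph{descent polynomial} of $I$.

Diaz-Lopez, Harris, Insko, Omar and Sagan \cite{DHIOS} conjectured that its roots satisfy $|z|\le m$ and $\Re z\ge -1$. This was proved by Bencs \cite{Bencs} and by Jiradilok and McConville \cite{JM}. These regions grow with $m$ and exhaust the half-plane $\Re z\ge-1$, so they do not tell which points of it can be approached by roots. Nor do they tell how many roots are real. In this paper we address both questions.

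Let $\mathcal Z$ be the set of all complex roots of all descent polynomials. For chromatic polynomials the corresponding set is dense in the plane, by a theorem of Sokal \cite{Sokal}. Here the answer is very different.

\begin{ThA}
A complex number $z$ is a limit point of $\mathcal Z$ if and only if either $\Re z\in\{-1,0,1,\dots\}$, or $d(J,z)=0$ and $\Re z>\max(J)-1$ for some $J\neq\emptyset$. In particular
\[
\overline{\mathcal Z}=\mathcal Z\cup\bigcup_{j\ge-1}\{z\in\mathbb C~|~\Re z=j\},
\]
and there is a dense open subset of $\mathbb C$ on which no descent polynomial vanishes.
\end{ThA}

Let $N(I)$ be the number of non-real roots of $d(I,z)$, counted with multiplicity. Bencs \cite[Proposition 5.10]{Bencs} showed that $N(I)$ becomes $0$ when sufficiently many consecutive descents are appended to a fixed set. To treat an arbitrary $I\neq\emptyset$, cut $[m]$ into \emph{runs}, that is, maximal intervals lying inside $I$ or outside $I$. Let $\ell_k$ be the number of positions up to $k$ in the run of $k$, with $\ell_0=0$. Put $A=\{0\}\cup([m]\setminus I)$ and $s=\max A$, and for $\lambda>0$ define
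\begin{equation}\label{eq:mu}
\mu(I,\lambda)=\max_{k\in A}\ \sum_{h=k}^{s-1}\log\frac{\lambda(\ell_h+1)}{m-h}.
\end{equation}
The choice $k=s$ shows that $\mu(I,\lambda)\ge0$. This quantity is large when some run is long compared with its distance from $m$.

\begin{ThB}
For every $I\ne\emptyset$,
\[
\tfrac19\,\mu(I,e^{-11})\le N(I)\le 14\,\mu(I,e^{12}).
\]
Moreover, $d(I,z)$ is real-rooted if $\mu(I,5)=0$.
\end{ThB}

So real-rootedness is governed by the vanishing of $\mu(I,\lambda)$, up to the value of the absolute constant $\lambda$. For a uniformly random $I$ with maximum $m$, we deduce that the probability of real-rootedness stays bounded away from $0$ and $1$ as $m\to\infty$, and that $N(I)$ has an exponential tail, uniformly in $m$ (Corollary~\ref{cor:random}).

Bencs also proved that the coefficients $c_k(I)$ in
\begin{equation}\label{eq:c}
d(I,n)=\sum_{k=0}^m(-1)^{m-k}c_k(I)\binom{n+1}{k}
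\end{equation}
are non-negative, and asked what they and the numbers $(-1)^md(I,-n)$ count \cite[Question 6.1]{Bencs}. Theorem~\ref{th:recip} gives an answer.

Section~\ref{sec:prelim} sets up two expansions of $d(I,z)$ and estimates their coefficients. Section~\ref{sec:c} treats the values at negative integers, Section~\ref{sec:limit} the limit points, and Section~\ref{sec:real} the non-real roots. Section~\ref{sec:remarks} lists what we could not settle.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $I$ is non-empty, and $m$, $A$, $s$, $\ell_k$ are as above. A position of $[m]$ is called a descent if it belongs to $I$, and an ascent otherwise. The last run is $\{s+1,\dots,m\}$. For $0\le k\le m$ let
\[
\alpha(k)=|\{k+1,\dots,m\}\setminus I|,\qquad \beta_k=d(I\cap[k-1],k),\qquad v_k=\beta_k/k!,
\]
where $\beta_0=1$. We also write
\[
B_k(z)=(-1)^k\binom zk=\prod_{i=1}^k\Big(1-\frac{z+1}{i}\Big).
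\]

The first expansion is known; see the remarks after \cite[Proposition 5.4]{Bencs}. It comes from iterating the recursion
\begin{equation}\label{eq:rec}
d(I,z)=\beta_m\binom zm-d(I\setminus\{m\},z)
\end{equation}
of \cite[Proposition 2.1]{Bencs}, and it reads
\begin{equation}\label{eq:binom}
(-1)^md(I,z)=\sum_{k\in I\cup\{0\}}(-1)^{\alpha(k)}\beta_kB_k(z).
\end{equation}
For $t\in I\cup\{0\}$, the terms of \eqref{eq:binom} with $k\le t$ add up to $\pm d(I\cap[t],z)$.

For the second expansion we use the classical description of descent classes by iterated integrals \cite{deBruijn,ELR}. Let $g_1=1$, and for $1\le k\le m$ put
\[
g_{k+1}(y)=\int_0^y g_k\quad\text{if }k\in I,\qquad\qquad g_{k+1}(y)=\int_y^1g_k\quad\text{if }k\notin I.
\]
Then $\int_0^1g_k$ is the volume of the set of $(y_1,\dots,y_k)\in[0,1]^k$ for which $y_i<y_{i+1}$ holds exactly when $i\in I$. Hence $\int_0^1g_k=v_k$.

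\begin{Lemma}\label{lem:ratio}
If $0\le k<m$, then $\max(\ell_k,1)\le v_k/v_{k+1}\le \ell_k+1$.
\end{Lemma}
\begin{proof}
The case $k=0$ is clear. Let $k\geq1$ and $\ell=\ell_k$. The substitution $y\mapsto1-y$ exchanges the two kinds of integrals, so we may assume that $k$ is a descent. The function $g=g_{k-\ell+1}$ is non-increasing, and
\[
v_k=\int_0^1g(u)\frac{(1-u)^{\ell-1}}{(\ell-1)!}\,du,\qquad v_{k+1}=\int_0^1g(u)\frac{(1-u)^{\ell}}{\ell!}\,du.
\]
Thus $\ell v_{k+1}/v_k$ is the mean of $1-u$ for the weight $g(u)(1-u)^{\ell-1}$. It is at most $1$. By Chebyshev's integral inequality it is at least the mean for the weight $(1-u)^{\ell-1}$, which is $\ell/(\ell+1)$.
\end{proof}

\begin{Cor}\label{cor:growth}
We have $\beta_{k+1}/\beta_k\ge (k+1)/(\ell_k+1)\geq 1$. If a run begins at $q+1$, then $\beta_k/\binom kq$ and $\beta_k/k^q$ are non-decreasing for $q<k\le m$.
\end{Cor}
\begin{proof}
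The first claim restates the upper bound of the lemma. For $k>q$ we have $\ell_k\le k-q$, so
\[
\frac{\beta_{k+1}}{\beta_k}\ge\frac{k+1}{k+1-q}=\binom{k+1}q\Big/\binom kq\ge\Big(\frac{k+1}k\Big)^q,
\]
the last step being Bernoulli's inequality.
\end{proof}

Put $r=v_s/(m-s)!$. If $k=s-j$ belongs to $A$, let
\begin{equation}\label{eq:gamma}
\gamma_j=(-1)^{\alpha(k)}\frac{v_k}{r\,(m-k)!}=\pm\prod_{h=k}^{s-1}\frac{v_h/v_{h+1}}{m-h},
\end{equation}
and let $\gamma_j=0$ for every other $j\ge0$. Note that $\gamma_0=1$. Define
\[
\varphi(y)=\sum_j\gamma_jy^j,\qquad F(w)=\sum_j\frac{\gamma_j}{w+j},
\]
so that $F(w)=\int_0^1\varphi(y)y^{w-1}dy$ for $\Re w>0$.

\begin{Pro}\label{pro:F}
We have
\begin{equation}\label{eq:F}
d(I,z)=r\,z(z-1)\cdots(z-m)\,F(z-s).
\end{equation}
On $[0,1]$ we have $0<\varphi\le1$, and $y\varphi(y)$ is non-decreasing. The function $F$ has no zero with $\Re w>1$, and $(w-1)F(w)$ is non-decreasing for real $w>1$.
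\end{Pro}
\begin{proof}
At an ascent $k$ we have $g_{k+1}(y)=v_k-\int_0^yg_k$. By induction,
\[
g_{m+1}(y)=\sum_{k\in A}(-1)^{\alpha(k)}v_k\frac{y^{m-k}}{(m-k)!}=r\,y^{m-s}\varphi(y).
\]
For an integer $n>m$, integrating over the coordinates $y_{m+1}>\dots>y_n$ gives
\[
\frac{d(I,n)}{n!}=\int_0^1g_{m+1}(y)\frac{y^{n-m-1}}{(n-m-1)!}\,dy .
\]
This is \eqref{eq:F} at $z=n$. Both sides are rational functions, so \eqref{eq:F} follows.

Let $t=m-s\geq1$. The function $g_{m+1}$ is the $t$-fold integral from $0$ of $g_{s+1}$, which is non-increasing and positive on $[0,1)$. Therefore
\[
r\varphi(y)=\int_0^1\frac{(1-u)^{t-1}}{(t-1)!}g_{s+1}(uy)\,du,\qquad
ry\varphi(y)=\int_0^y\frac{(1-u/y)^{t-1}}{(t-1)!}g_{s+1}(u)\,du.
\]
So $\varphi$ is positive and non-increasing with $\varphi(0)=1$, while $\psi(y)=y\varphi(y)$ is non-decreasing. For $\Re w>1$, integration by parts gives
\[
(w-1)F(w)=\int_0^1\psi'(y)\,(1-y^{w-1})\,dy.
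\]
The right side has positive real part, and it is non-decreasing for real $w$.
\end{proof}

\section{Descent polynomial at negative integers}\label{sec:c}

Let $n\ge1$ and $j\in I\cup\{0\}$. An \emph{$n$-code of length $j$} is a sequence of integers $(x_1,\dots,x_j)$ such that $1\le x_i\le n+i-1$ for all $i$, and such that for $i<j$ we have $x_i\ge x_{i+1}$ exactly when $i\in I$. We call the code \emph{even} or \emph{odd} according to the parity of $\alpha(j)$.

Let $\omega_i=i$ if $i-1\notin I$, and $\omega_i=1$ otherwise. Suppose that $x$ is an odd code of length $j$, and let $p$ be the first ascent after $j$, so that $j<p\le s$. The \emph{completion} of $x$ is the sequence
\[
\widehat x=(x_1,\dots,x_j,\underbrace{1,\dots,1}_{p-j},\ p+1-j,\ \omega_{p+2},\dots,\omega_{s+1}).
\]

\begin{Th}\label{th:recip}
For $n\ge1$, the number $(-1)^md(I,-n)$ counts the even $n$-codes that are not completions of odd $n$-codes. The coefficient $c_k(I)$ counts the even $1$-codes of length at least $k$ that are not completions of odd $1$-codes of length at least $k$.
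\end{Th}
\begin{proof}
Take a word $w_1\dots w_j$ of distinct letters from $[n+j-1]$, and let $x_i$ be the rank of $w_i$ in $[n+j-1]\setminus\{w_{i+1},\dots,w_j\}$. This is a bijection onto the sequences with $1\le x_i\le n+i-1$, and $w_i>w_{i+1}$ is equivalent to $x_i\ge x_{i+1}$. So there are $\beta_j\binom{n+j-1}j=\beta_jB_j(-n)$ codes of length $j$. By \eqref{eq:binom}, $(-1)^md(I,-n)$ is the number of even $n$-codes minus the number of odd ones.

Since $B_j(z)=\sum_{k\le j}(-1)^k\binom{z+1}k$, comparing \eqref{eq:c} with \eqref{eq:binom} gives
\[
c_k(I)=\sum_{j\in I\cup\{0\},\ j\ge k}(-1)^{\alpha(j)}\beta_j .
\]
This is the same signed count for the $1$-codes of length at least $k$. As $\widehat x$ is longer than $x$, it remains to show that completion is an injection from odd codes to even codes.

The positive positions among $j,\dots,p-1$ are descents, and there the next entry of $\widehat x$ is $1$. At the ascent $p$ we have $1<p+1-j$. From position $p+1$ on we have $\widehat x_i\le i$, so $\omega_{i+1}>\widehat x_i$ exactly when $i\notin I$. Thus $\widehat x$ is a code, and it is even because $\alpha(s+1)=0$.

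If $j=0$, then $\widehat x=(\omega_1,\dots,\omega_{s+1})$. If $j\ge1$, then $p+1$ is the last position where $\widehat x$ differs from $\omega$, and $j=p+1-\widehat x_{p+1}$. So $\widehat x$ determines $j$, and hence $x$.
\end{proof}

\section{On the limit points of the roots}\label{sec:limit}

We will use Gauss's formula
\begin{equation}\label{eq:gauss}
k^{z+1}B_k(z)\to1/\Gamma(-z)\qquad(k\to\infty),
\end{equation}
which holds locally uniformly in $\mathbb C$. The main point is that, for bounded $z$, there is no cancellation among the late terms of \eqref{eq:binom}. Put $\sigma=\beta_{s+1}+\dots+\beta_m$.

\begin{Lemma}\label{lem:tail}
For every $R>0$ there are $q_0$ and $C$ with the following property. If $q\ge q_0$ is an ascent, $q+1\in I$ and $|z|\le R$, then
\[
\Big|\sum_{k\in I,\ k>q}(-1)^{\alpha(k)}\beta_kB_k(z)-\sigma B_m(z)\Big|\le\frac Cq\,\sigma|B_m(z)|.
\]
\end{Lemma}
\begin{proof}
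Let $\rho=2(R+1)$ and $q_0=\max(2\rho,8e)$. For $q<k\le m$ we have
\[
B_k(z)=B_m(z)\prod_{i=k+1}^m\Big(1-\frac{z+1}i\Big)^{-1},
\]
and the $i$th factor differs from $1$ by at most $\rho/i$. Hence
\begin{equation}\label{eq:Bk}
|B_k(z)-B_m(z)|\le\big((m/k)^\rho-1\big)|B_m(z)|.
\end{equation}
Put $u_k=\beta_k(m/k)^\rho$. By Corollary~\ref{cor:growth}, $u_k$ is non-decreasing for $k>q$. For a run $T$ of descents after $q$, let $U(T)=\sum_{k\in T}u_k$. If $T_0$ is the last run, then by \eqref{eq:Bk} the left side of our claim is at most
\begin{equation}\label{eq:err}
\Big(U(T_0)-\sigma+\sum_{T\ne T_0}U(T)\Big)|B_m(z)|.
\end{equation}

Consider a run of descents $T=\{p+1,\dots,t\}$ with $p\ge q$, and put $S_k=\beta_{p+1}+\dots+\beta_k$. Since $\beta_k/\binom kp$ is non-decreasing, we have $S_k\le\beta_k(k+1)/(p+1)$. So
\[
S_{k-1}\le S_k\frac{k-p}{k+1}\le S_k\Big(\frac{k-1}k\Big)^p,
\]
and thus $S_k\le S_t(k/t)^p$. In other words, if $k$ is chosen from $T$ with probability $\beta_k/S_t$, then $k/t$ stochastically dominates the density $py^{p-1}$ on $[0,1]$. It follows that
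\begin{equation}\label{eq:run}
\sum_{k\in T}\beta_k(t/k)^\rho\le S_t\int_0^1py^{p-1-\rho}dy=\frac p{p-\rho}S_t\le2S_t.
\end{equation}
For the last run this gives $U(T_0)-\sigma\le2\rho\sigma/q$ and $U(T_0)\le2\sigma$.

If $T\ne T_0$, then $\ell_{t+1}=1$, so $\beta_{t+2}\ge\beta_t(t+2)/2$ and $S_t\le2\beta_{t+2}/q$. Using \eqref{eq:run} and $(1+2/t)^\rho\le e$, we get
\[
U(T)\le\frac{4e}q\,u_{t+2}\le\frac{4e}q\,U(T'),
\]
where $T'$ is the next run of descents. Summing a geometric series gives $\sum_{T\ne T_0}U(T)\le16e\sigma/q$. Now \eqref{eq:err} proves the lemma.
\end{proof}

\begin{Pro}\label{pro:nec}
Let $z$ be a limit point of $\mathcal Z$ with $\Re z\notin\{-1,0,1,\dots\}$. Then $d(J,z)=0$ and $\Re z>\max(J)-1$ for some $J\ne\emptyset$.
\end{Pro}
\begin{proof}
Take distinct numbers $z_n\to z$ with $d(I_n,z_n)=0$, and put $x_n=\Re z_n$. We omit the index $n$ from $m$, $\beta_k$ and the other parameters of $I_n$. Clearly $m\to\infty$. The symbol $\asymp$ means equality up to positive factors that are bounded away from $0$ and $\infty$ as $n\to\infty$. Since $z$ is not a non-negative integer, \eqref{eq:gauss} gives $|B_k(z_n)|\asymp k^{-x_n-1}$ for large $k$. After passing to a subsequence, the indicator functions of the $I_n$ converge pointwise to that of a set $I_\infty\subseteq\mathbb Z^+$.

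\emph{Case 1: $I_\infty$ and its complement are both infinite.} Fix $q\notin I_\infty$ with $q+1\in I_\infty$, so large that $q>\Re z+2$ and Lemma~\ref{lem:tail} applies with $C/q\le1/2$. The terms of \eqref{eq:binom} with $k\le q$ stay bounded. The sum of the others has modulus at least $\frac12\beta_m|B_m(z_n)|$. This tends to infinity, because $\beta_m\ge (m/(q+1))^q$ by Corollary~\ref{cor:growth}. So this case is impossible.

\emph{Case 2: $I_\infty=J$ is finite.} Let $j=\max(J\cup\{0\})$, and let $q+1$ be the least element of $I_n\setminus J$. Then $q\to\infty$, and \eqref{eq:binom} and Lemma~\ref{lem:tail} give
\begin{equation}\label{eq:case2}
|d(J,z_n)|\asymp\sigma\, m^{-x_n-1}.
\end{equation}
The left side is bounded. By Corollary~\ref{cor:growth} we have $\sigma\ge\binom mq/(q+1)$. If $m-q$ tended to infinity along a subsequence, this would outgrow every power of $m$. So we may assume that $m-q=h\geq1$ is constant.

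Now $\beta_{q+1}=d(J,q+1)\asymp m^j$, and Lemma~\ref{lem:ratio} gives $\beta_{k+1}/\beta_k\asymp m$ for $q<k<m$. Hence $\sigma\asymp m^{j+h-1}$, and \eqref{eq:case2} becomes
\[
|d(J,z_n)|\asymp m^{j+h-2-x_n}.
\]
By assumption $\Re z\ne j+h-2$. Therefore $\Re z>j+h-2\ge j-1$ and $d(J,z)=0$. In particular $J\ne\emptyset$, since $d(\emptyset,z)=1$.

\emph{Case 3: the complement of $I_\infty$ is finite.} Let $p$ be its largest element, or $0$ if it is empty. Let $\{p+1,\dots,t\}$ be the run of $I_n$ that begins at $p+1$. Then $t\to\infty$. Put $I'=I_n\cap[t]$, and mark its parameters with a prime. By \eqref{eq:gamma}, the numbers $\gamma'_1,\dots,\gamma'_p$ are $O(1/t)$. So, with
\[
P=r'z_n(z_n-1)\cdots(z_n-t)\neq0,\qquad r'=v_p/(t-p)!,
\]
formula \eqref{eq:F} gives
\begin{equation}\label{eq:case3}
d(I',z_n)=(1+o(1))\frac{P}{z-p},\qquad d(I',t+2)=(1+o(1))\,r'(t+1)!.
\end{equation}
In particular $d(I',z_n)\ne0$, so $I_n\ne I'$ and $m\ge t+2$.

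Suppose that $m=t+2$ for infinitely many $n$. Then \eqref{eq:rec} and \eqref{eq:case3} give
\[
0=\frac{d(I_n,z_n)}{P}=(1+o(1))\frac{z_n-t-1}{t+2}-\frac{1+o(1)}{z-p}\ \longrightarrow\ -1-\frac1{z-p}.
\]
Hence $z=p-1$, contrary to our assumption.

So $m\ge t+3$ for large $n$. Apply Lemma~\ref{lem:tail} with $q+1$ the first descent after $t$. Together with \eqref{eq:binom} and \eqref{eq:case3}, it gives
\[
\sigma\,m^{-x_n-1}\asymp|d(I',z_n)|\asymp\frac{(t+1)!}{(t-p)!}\,|B_{t+1}(z_n)|\asymp t^{p-x_n}.
\]
On the other hand $\ell_{t+1}=1$ and $\ell_{t+2}\le2$, so Corollary~\ref{cor:growth} yields
\[
\beta_{t+3}\ge\frac{(t+2)(t+3)}6\,\beta_{t+1}\ge c\,t^{p+2}
\]
with a constant $c>0$. A run begins at $t+1$, so for large $n$ the sequence $\beta_kk^{-x_n-1}$ is non-decreasing for $k>t$. Thus
\[
\sigma\,m^{-x_n-1}\ge\beta_{t+3}(t+3)^{-x_n-1}\ge c'\,t^{p+1-x_n}
\]
with a constant $c'>0$. This is a contradiction, so only Case 2 occurs.
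\end{proof}

\begin{Pro}\label{pro:suf}
Let $J$ be a finite, possibly empty, subset of $\mathbb Z^+$, and let $j=\max(J\cup\{0\})$. Every point of the line $\Re z=j-1$ is a limit point of $\mathcal Z$. So is every root of $d(J,z)$ to the right of this line that is not a non-negative integer.
\end{Pro}
\begin{proof}
Let $I=J\cup\{m\}$ with $m\to\infty$, and let $\kappa>0$ be the leading coefficient of $d(J,z)$. By \eqref{eq:rec} and \eqref{eq:gauss},
\[
d(I,z)=(-1)^mm^{j-1-z}\Big(\frac\kappa{\Gamma(-z)}+o(1)\Big)-d(J,z),
\]
where the $o(1)$ is locally uniform.

For $\Re z>j-1$ this converges to $-d(J,z)$. By Hurwitz's theorem, a root $z$ of $d(J,\cdot)$ in this half-plane is a limit of roots of $d(I,\cdot)$. If $z$ is not a non-negative integer, these roots differ from $z$, because $d(I,z)=\beta_m\binom zm\ne0$.

Now let $\Re z=j-1$, $z\notin\mathbb Z$ and $d(J,z)\ne0$. Along a subsequence, $(-1)^mm^{j-1-z}$ tends to some $\zeta$ with $|\zeta|=1$. Then
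\[
d\Big(I,z+\frac w{\log m}\Big)\to\frac{\zeta\kappa}{\Gamma(-z)}e^{-w}-d(J,z)
\]
locally uniformly in $w$. The limit has a zero $w\ne0$, so $z$ is a limit point of $\mathcal Z$ by Hurwitz's theorem. We have excluded only finitely many points of the line, and the set of limit points is closed.
\end{proof}

The non-negative integers lie on the lines of Proposition~\ref{pro:suf}, and $\mathcal Z$ is countable. So the two propositions together give our first main result.

\begin{Th}\label{th:limit}
A complex number $z$ is a limit point of $\mathcal Z$ if and only if either $\Re z\in\{-1,0,1,\dots\}$, or $d(J,z)=0$ and $\Re z>\max(J)-1$ for some $J\neq\emptyset$. In particular, $\overline{\mathcal Z}$ is the union of $\mathcal Z$ and the lines $\Re z=-1,0,1,\dots$, and it is nowhere dense.
\end{Th}

\section{On the non-real roots of $d(I,n)$}\label{sec:real}

In this section we work with the expansion \eqref{eq:F}. Let
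\[
Q(z)=z(z-1)\cdots(z-s)\,F(z-s).
\]
This is a polynomial of degree $s$, and $d(I,z)=rQ(z)\prod_{i=s+1}^m(z-i)$. The roots of $Q$ are the elements of $I\cap[s]$ and the zeros of $F(z-s)$. The function $F$ has $|A|$ simple poles, and it has $|A|-1$ zeros because $\sum_j\gamma_j=\varphi(1)\ne0$. Exactly $N(I)$ of these zeros are non-real.

By \eqref{eq:gamma} and Lemma~\ref{lem:ratio}, for $k=s-j\in A$ we have
\begin{equation}\label{eq:gammabound}
2^{-j}\prod_{h=k}^{s-1}\frac{\ell_h+1}{m-h}\le|\gamma_j|\le\prod_{h=k}^{s-1}\frac{\ell_h+1}{m-h}.
\end{equation}
In particular $|\gamma_j|\le e^{\mu(I,\lambda)}\lambda^{-j}$ for all $j$ and $\lambda$. We prove three propositions: a sufficient condition for real-rootedness, an upper bound on $N(I)$, and a lower bound.

\begin{Pro}\label{pro:real}
If $\mu(I,5)=0$, then $d(I,z)$ is real-rooted. Apart from $s+1,\dots,m$, it has exactly one root within distance $1/2$ of each of $0,1,\dots,s-1$.
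\end{Pro}
\begin{proof}
Let $0\le k<s$ and $|z-k|=1/2$, and put $w=z-s$. Then $|w+j|\ge1/2$ for every integer $j$. So $|w|/|w+j|\le1+2j$ for $j\ge1$, and
\[
\Big|\frac{Q(z)}{z(z-1)\cdots(z-s+1)}-1\Big|=|wF(w)-1|\le\sum_{j\ge1}\frac{1+2j}{5^j}=\frac78.
\]
By Rouch\'e's theorem, $Q$ has exactly one root in the disc $|z-k|<1/2$. It is real, since the disc is closed under conjugation. This accounts for all $s$ roots of $Q$.
\end{proof}

\begin{Pro}\label{pro:upper}
We have $N(I)\le12\,\mu(I,e^{12})+18$.
\end{Pro}
\begin{proof}
Let $\mu=\mu(I,e^{12})$ and $K=e^\mu\geq1$, so that $|\gamma_j|\le Ke^{-12j}$. Then $\varphi(1/K)\ge1/2$. Since $y\varphi(y)$ is non-decreasing, we get
\begin{equation}\label{eq:phi1}
\varphi(1)\ge\frac1{2K}.
\end{equation}

Call an integer $p\ge1$ with $\gamma_p\ne0$ \emph{bad} if $F$ has no real zero in the interval $(-p-\frac12,-p+\frac12)$. There are $|A|-1$ integers $p\geq1$ with $\gamma_p\neq0$, and $F$ has $|A|-1$ zeros. So $N(I)$ is at most the number of bad integers.

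Let $p$ be bad, and put $\eta=e^{-6p}$. The function $F$ changes sign at its pole $-p$ and nowhere else in the interval, so $F(-p+\eta)$ and $F(-p-\eta)$ have opposite signs. Hence
\begin{equation}\label{eq:small}
\begin{aligned}
|F(-p+\eta)|&\le|F(-p+\eta)-F(-p-\eta)|\\
&\le\frac{2|\gamma_p|}\eta+\sum_{j\ne p}\frac{2\eta|\gamma_j|}{(j-p)^2-\eta^2}\le6Ke^{-6p}.
\end{aligned}
\end{equation}
We show that $F$ cannot be this small at many points.

Suppose that there are at least $2n$ bad integers, where $n\geq1$. Choose distinct bad integers $p_1,\dots,p_n>n$, and put
\[
w_i=-p_i+e^{-6p_i},\qquad G(w)=\prod_{i=1}^n\frac w{w-w_i}.
\]
At infinity we have $F(w)G(w)\sim\varphi(1)/w$, so the residue theorem gives
\begin{equation}\label{eq:res}
\varphi(1)=\sum_j\gamma_jG(-j)+\sum_{i=1}^nF(w_i)\operatorname{Res}_{w_i}G.
\end{equation}
The product of $l$ distinct non-zero integers has modulus at least $l!/2^l$. Therefore, for every integer $j\ge1$,
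\[
\prod_{i:\ p_i\ne j}\frac{2j}{|j-p_i|}\le\max_l\frac{(4j)^l}{l!}\le e^{4j}.
\]
We have $|j+w_i|\ge|j-p_i|/2$ when $p_i\neq j$, and $|w_i-w_{i'}|\ge|p_i-p_{i'}|/2$. It follows that
\[
|G(-j)|\le je^{6j}e^{4j}\le e^{11j},\qquad|\operatorname{Res}_{w_i}G|\le p_ie^{4p_i}\le e^{5p_i}.
\]
For $0\le j\le n/3$ we have the better bound $|G(-j)|\le2^{-n}$, as $|j+w_i|\ge2n/3$.

Inserting these estimates and \eqref{eq:small} into \eqref{eq:res}, we obtain
\[
\varphi(1)\le2K2^{-n}+K\sum_{j>n/3}e^{-j}+6K\sum_{p>n}e^{-p}\le8Ke^{-n/3}.
\]
By \eqref{eq:phi1} this forces $n\le6\mu+3\log16$. So there are at most $12\mu+6\log16+1<12\mu+18$ bad integers.
\end{proof}

For the lower bound we use the standard estimate of a polynomial by its first two logarithmic derivatives, as in the theory of the Laguerre--P\'olya class, and keep track of the non-real roots.

\begin{Pro}\label{pro:lower}
We have $\mu(I,e^{-11})\le9N(I)$.
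\end{Pro}
\begin{proof}
Let $k=s-j\in A$ with $j\ge1$. Put $x=s+j+1$ and $\delta=x-k=2j+1$. For a root $\xi$ of $Q$ let $u_\xi=\delta/(x-\xi)$. By Proposition~\ref{pro:F} we have $\Re\xi\le s+1$, so $|u_\xi|\le\delta/j\le3$.

Every complex number $u$ satisfies
\[
|1-u|^2\le\exp\big(|u|^2-2\Re u\big),\qquad |u|^2=\Re(u^2)+2(\Im u)^2.
\]
Moreover $\sum_\xi u_\xi=\delta(\log Q)'(x)$ and $\sum_\xi u_\xi^2=-\delta^2(\log Q)''(x)$. Only $N(I)$ of the numbers $u_\xi$ are non-real, so
\begin{equation}\label{eq:LP}
\frac{|Q(k)|}{Q(x)}=\prod_\xi|1-u_\xi|\le\exp\Big(-\delta(\log Q)'(x)-\frac{\delta^2}2(\log Q)''(x)+9N(I)\Big).
\end{equation}

We estimate each term with Proposition~\ref{pro:F}. Since $\varphi\le1$, we have $F(j+1)\le1/(j+1)$. Since $(w-1)F(w)$ is non-decreasing, $(\log F)'(j+1)\ge-1/j$. Since $\varphi>0$, the Cauchy--Schwarz inequality gives $(\log F)''(j+1)\ge0$. Therefore
\begin{gather*}
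|Q(k)|=|\gamma_j|\,k!\,j!,\qquad Q(x)\le\frac{x!}{(j+1)!},\\
(\log Q)'(x)\ge\sum_{i=j+1}^x\frac1i-\frac1j\ge\log\frac{x+1}{j+1}-\frac1j,\qquad
-(\log Q)''(x)\le\sum_{i>j}\frac1{i^2}\le\frac1j.
\end{gather*}
Put these into \eqref{eq:LP}, and use $x!/k!\le(x+1)^\delta$ and $(j+1)^j/j!\le e^j$. We get
\[
|\gamma_j|\le\frac{(j+1)^{2j}}{j!^2}\exp\Big(\frac\delta j+\frac{\delta^2}{2j}+9N(I)\Big)\le\exp\Big(4j+4+\frac3{2j}+9N(I)\Big).
\]
So $2^j|\gamma_j|\le\exp(11j+9N(I))$. By the lower bound in \eqref{eq:gammabound}, each sum in the definition of $\mu(I,e^{-11})$ is at most $9N(I)$.
\end{proof}

\begin{Th}\label{th:nonreal}
For every $I\ne\emptyset$,
\[
\tfrac19\,\mu(I,e^{-11})\le N(I)\le 14\,\mu(I,e^{12}).
\]
Moreover, $d(I,z)$ is real-rooted if $\mu(I,5)=0$.
\end{Th}
\begin{proof}
Only the upper bound remains to be shown. If $\mu(I,5)=0$, then $N(I)=0$ by Proposition~\ref{pro:real}. Otherwise $\mu(I,e^{12})>12-\log5>9$, and Proposition~\ref{pro:upper} gives the claim.
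\end{proof}

In particular, $d(I,z)$ is real-rooted as soon as the last run has length $m-s\ge5s$, because $\ell_h+1\le s$ for $h<s$. This gives an explicit threshold for the real-rootedness in \cite[Proposition 5.10]{Bencs}. The linear order cannot be improved: by the lower bound, $I=\{s+1,\dots,m\}$ gives non-real roots when $s>e^{11}(m-s+1)$.

\begin{Cor}\label{cor:random}
There are absolute constants $c,C>0$ such that, for every $m\geq1$ and a uniformly random $I$ with maximum $m$,
\begin{enumerate}
\item $\mathbb P(N(I)=0)\ge c$,
\item $\mathbb P(N(I)\ge n)\le Ce^{-cn}$ for all $n\ge1$,
\item $\mathbb P(N(I)\ge n)\ge e^{-Cn}$ for all integers $1\le n\le cm$.
\end{enumerate}
\end{Cor}
\begin{proof}
The positions $1,\dots,m-1$ are descents independently with probability $1/2$. Hence
\begin{equation}\label{eq:prob}
\mathbb P(\ell_h+1>u)\le2^{2-u}\qquad(0\le h<m,\ u\ge0).
\end{equation}

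(1) If $m\le30$, then $I=[m]$ has probability at least $2^{-29}$, and it has $N(I)=0$. If $m>30$, then $s=m-30$ with probability $2^{-30}$, and this event is independent of the positions before $m-30$. By \eqref{eq:prob}, the probability that $5(\ell_h+1)>m-h$ for some $h<m-30$ is at most $\sum_{i>30}2^{2-i/5}<1/2$. So $\mu(I,5)=0$ with probability at least $2^{-31}$.

(2) Let $\lambda=e^{12}$, and let $H$ be a positive integer. Suppose that $\lambda(\ell_{m-i}+1)\le\max(i,H)$ for all $1\le i\le m$. Then
\[
\mu(I,\lambda)\le\sum_{i=1}^H\log(H/i)\le H,
\]
so $N(I)\le14H$. By \eqref{eq:prob}, the assumption fails with probability at most $\sum_{i\ge1}2^{2-\max(i,H)/\lambda}=O(H2^{-H/\lambda})$.

(3) Let $j=9n$ and $L=\lceil2e^{12}j\rceil$. If $c$ is small enough, then $L<m$. With probability $2^{-L}$ the positions $m-L,\dots,m-1$ are all ascents. In that case $s=m-1$ and $k=s-j\in A$, and
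\[
\prod_{h=k}^{s-1}\frac{\ell_h+1}{m-h}\ge\frac1{j+1}\binom Lj\ge\Big(\frac L{2j}\Big)^j\ge e^{12j}.
\]
So $\mu(I,e^{-11})\ge j$, and $N(I)\ge n$.
\end{proof}

\section{Some remarks and further directions}\label{sec:remarks}

We made no attempt to optimize the constants in Theorem~\ref{th:nonreal}. Its two sides use different values of $\lambda$, so it is not an exact criterion for real-rootedness, and the constants in Corollary~\ref{cor:random} are very poor. We also could not decide whether the probabilities in that corollary converge.

\begin{Q}
Let $I$ be uniformly random with maximum $m$. Does $N(I)$ converge in distribution as $m\to\infty$? In particular, does the proportion of real-rooted descent polynomials have a limit?
\end{Q}

Theorem~\ref{th:limit} describes the roots near the left end of the interval $[0,m]$. The proofs of Section~\ref{sec:real} suggest that the right end behaves differently, since there the limiting behavior depends on all the final runs of $I$.

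\begin{Q}
What is the closure of the set of the numbers $z-\max(I)$, where $I\ne\emptyset$ and $d(I,z)=0$?
\end{Q}

The study of the roots of descent polynomials was modeled on the work of Billey, Fahrbach and Talmage \cite{BFT} on peak polynomials, so it is natural to end with them.

\begin{Q}
Is the closure of the set of all roots of peak polynomials also the union of a countable set and a family of vertical lines?
\end{Q}

\end{document}
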